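\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\ii{\mathrm{i}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\be{{\bf e}}
\def\bh{{\bf h}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bz{{\bf z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{\bf Certificates of Non-Weightedness\\ and the Determinant Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A simple game that has no weights, or no rough weights, has a certificate of this fact in the form of a trade between winning and losing coalitions. Gvozdeva and Slinko introduced the worst-case lengths $f(n)$ and $g(n)$ of the shortest such certificates for games with $n$ players. Up to polynomial factors, the best known upper bound for both functions is the maximal determinant $\alpha_n$ of a binary matrix of order $n$, which is roughly $n^{n/2}2^{-n}$.

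We show that this bound is not tight for $f$ and is almost tight for $g$. First, $f(n)\le n^{n/2}2^{-n}e^{-c\sqrt n}$ for some $c>0$ and all large $n$. Together with a recent lower bound of Han this gives $f(n)=n^{n/2}2^{-n}\exp(-n^{1/2+o(1)})$. Second, $g(n)$ is within a factor $e^{O(\log^2n)}$ of $\alpha_n$. So are the largest entry of the inverse of a binary matrix and the largest integer weight that a weighted game may require.
\end{abstract}

\section{Introduction}

The question of which simple games can be described by weights and a quota goes back to von Neumann and Morgenstern \cite{vNM}. Elgot \cite{Elgot} and Taylor and Zwicker \cite{TZ92} answered it as follows. A game has no weights exactly when, for some $j$, one can redistribute the members of $j$ winning coalitions so as to form $j$ losing ones. Such a redistribution is called a certificate of non-weightedness of length $j$. Gvozdeva and Slinko \cite{GS} found the corresponding criterion for rough weights, where the coalitions that meet the quota exactly may be classified at will. Here the obstruction is a \emph{potent} certificate, one that uses both the grand coalition and the empty coalition.

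To apply these criteria one has to know how long a certificate may need to be. Let $f(n)$ be the largest length of a shortest certificate in a game with $n$ players, and let $g(n)$ be the same quantity for potent certificates. Improving on \cite{TZ92,TZ95}, Gvozdeva and Slinko proved that
\[
\left\lfloor \frac{n-1}{2}\right\rfloor\le f(n)\le (n+1)n^{n/2},\qquad 2n+3\le g(n)\le (n+1)n^{n/2}.
\]

To describe the later work, let $\alpha_n$ be the largest determinant of a binary (that is, $0/1$) matrix of order $n$, and put
\[
\Phi(n)=\tfrac12 n\ln n-n\ln 2 .
\]
Hadamard's inequality gives $\ln\alpha_n\le\Phi(n)+O(\log n)$. Kawana and Matsui \cite{KM} lowered the upper bounds to
\begin{equation}\label{KMbounds}
f(n)\le\alpha_{n+1},\qquad g(n)\le 2\alpha_{n+1}.
\end{equation}
Superexponential lower bounds rest on the constructions of H{\aa}stad \cite{Has} and of Alon and V\~u \cite{AV}, which produce very large weights and binary matrices with very large inverses. A recent paper by He showed that $\ln f(n)=\Theta(n\log n)$ and $\ln g(n)=(\frac12+o(1))n\ln n$. A binary matrix due to Okechukwu has, for suitable orders $n$, an inverse entry of size $\exp(\Phi(n)-O(\sqrt n\log n))$. (We quote these two works from \cite[Sections 1.1 and 3.1]{Han}.) Using this matrix, Han \cite[Corollary 1.2]{Han} proved that for some constant $C$ and all large $n$
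\begin{equation}\label{Hanbounds}
\Phi(n)-\sqrt n\,e^{C\sqrt{\ln n}}\le \ln f(n)\le\Phi(n)+O(\log n).
\end{equation}

These constructions fall short of the determinant bound by at least $\sqrt n$ in the exponent, and it is natural to ask whether this loss is necessary. We show that the answer is different for the two functions. For $f$ it is necessary: there is $c>0$ such that for all large $n$
\begin{equation}\label{newf}
\ln f(n)\le \Phi(n)-c\sqrt n .
\end{equation}
Hence the exponent $1/2$ in Han's lower bound is optimal, and
\[
\ln f(n)=\tfrac12 n\ln n-n\ln2-n^{1/2+o(1)} .
\]
For $g$ the loss can be almost entirely removed:
\begin{equation}\label{newg}
g(n)\ge \alpha_n\,e^{-O(\log^2n)} .
\end{equation}
In particular $g(n)/f(n)\ge e^{\Omega(\sqrt n)}$.

The idea behind (\ref{newf}) is that a certificate close to the determinant bound comes from a nearly regular simplex with vertices in the cube, and that these vertices generate a dense lattice. A Fourier argument finds one more vertex of the cube in this lattice, close to a vertex of the simplex. The game must classify the corresponding coalition, and either verdict leads to a shorter certificate. For (\ref{newg}) we perturb a matrix of maximal determinant and add $O(\log n)$ rows and columns, so that the determinant of the perturbed matrix becomes an entry of an inverse.

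\section{Definitions and examples}

We follow the terminology of \cite{GS}. Let $P=[n]=\{1,\ldots,n\}$ be the set of players. Its subsets are called coalitions, and $\chi(X)$ is the characteristic vector of a coalition $X$. Given weights $w_1,\ldots,w_n$ we write $w(X)=\sum_{a\in X}w_a$.

\begin{definition}
A simple game is a pair $G=(P,W)$, where the family $W\subseteq 2^P$ of winning coalitions is closed under taking supersets, $P\in W$ and $\emptyset\notin W$. The coalitions in $L=2^P\setminus W$ are losing.
\end{definition}

\begin{definition}
The game $G$ is weighted if there are non-negative weights and a quota $q$ with $w(X)\ge q>w(Y)$ for all $X\in W$ and $Y\in L$. It is roughly weighted if there are non-negative weights and a real quota $q$, not all zero, with $w(X)\ge q\ge w(Y)$ for all $X\in W$ and $Y\in L$.
\end{definition}

\begin{definition}
A certificate of non-weightedness of length $j\ge1$ is a sequence $(X_1,\ldots,X_j;Y_1,\ldots,Y_j)$ with $X_i\in W$ and $Y_i\in L$, repetitions being allowed, such that $\sum_i\chi(X_i)=\sum_i\chi(Y_i)$. It is potent if it contains $P$ and $\emptyset$.
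\end{definition}

A game is not weighted iff it has a certificate \cite{Elgot,TZ92}, and then $f(G)$ is the least length of one. It is not roughly weighted iff it has a potent certificate \cite{GS}, and then $g(G)$ is the least length of one. The number $f(n)$ is the maximum of $f(G)$ over all non-weighted games with $n$ players, and $g(n)$ is the maximum of $g(G)$ over those that are not roughly weighted.

\begin{example}[\cite{GS}]\label{five}
Let $G_5$ be the game on five players with minimal winning coalitions $\{1,2\}$ and $\{3,4,5\}$. It is not roughly weighted. Indeed, consider non-negative weights and a quota satisfying the required inequalities. By symmetry let $w_1\ge w_2$ and $w_3\ge w_4\ge w_5$, and put $a=w_1+w_2$, $b=w_3+w_4+w_5$. Since $\{1,3,4\}$ loses, $a/2+2b/3\le q\le\min(a,b)$. This forces $a=b=q=0$.
\end{example}

Throughout, $\|\cdot\|$ is the Euclidean norm, $\be_i$ is the $i$th unit vector and ${\bf 1}=(1,\ldots,1)$. The determinant of a lattice is its covolume in its own linear span. All constants implied by $O(\cdot)$ are absolute.

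\section{Games and circuits}\label{circuits}

Put $N=n+1$. To a coalition $X$ we attach the vector $\bv_X=(1,2\chi(X)-{\bf 1})\in\{\pm1\}^N$, and to a game $G$ the set
\[
V(G)=\{\bv_X: X\in W\}\cup\{-\bv_Y:Y\in L\}.
\]
For every $\bv\in\{\pm1\}^N$ exactly one of $\bv$ and $-\bv$ lies in $V(G)$.

\begin{definition}
A circuit of $G$ is a set $\{\bh_0,\ldots,\bh_d\}\subseteq V(G)$ whose linear relations are exactly the multiples of a single relation
\[
r_0\bh_0+\ldots+r_d\bh_d={\bf 0},
\]
where the $r_i$ are positive integers with greatest common divisor $1$. Its mass is $T=r_0+\ldots+r_d$.
\end{definition}

\begin{proposition}\label{exists}
A non-weighted game $G$ has a circuit, and $f(G)\le T/2$ for the mass $T$ of any circuit.
\end{proposition}

\begin{proof}
A certificate gives a non-zero relation with non-negative coefficients on $V(G)$. Take such a relation with minimal support. If its support carried an independent second relation, subtracting a suitable multiple of it would make the support smaller. So the relation is unique up to a scalar and can be taken to be integral, and its support is a circuit.

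Conversely, the first coordinate of the relation of a circuit shows that the winning and the losing coalitions in it both have total multiplicity $T/2$. The other coordinates then say that they form a certificate.
\end{proof}

Fix a circuit $\bh_0,\ldots,\bh_d$. Let $U$ be its linear span, which has dimension $d$, and let $\Lambda\subset U$ be the lattice it generates. Since $T\ne0$, every $\bx\in U$ can be written uniquely as $\sum_i\lambda_i\bh_i$ with $\sum_i\lambda_i=1$. The $\lambda_i$ are the barycentric coordinates of $\bx$. Those of the origin are $r_i/T$.

The next statement uses the exchange step of the simplex method. It is the only place where we need the game to classify every coalition.

\begin{proposition}\label{exchange}
Suppose that the circuit has the least mass among all circuits of $G$. Then there do not exist an index $j$ and reals $\eta_0,\ldots,\eta_d$ such that
\[
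\sum_i\eta_i=0,\qquad \eta_j>0,\qquad \max_i|\eta_i|<\frac15,
\]
and the vector $\bv=\bh_j-\sum_i\eta_i\bh_i$ lies in $\Lambda\cap\{\pm1\}^N$.
\end{proposition}

\begin{proof}
Let $\bx\in V(G)\cap\Lambda$ have barycentric coordinates $\lambda_i$, and let $k$ maximise $\lambda_i/r_i$. We claim that $\lambda_k\ge1$. Consider the relation
\[
r_k\bx+\sum_{i\ne k}(\lambda_kr_i-\lambda_ir_k)\bh_i={\bf 0}.
\]
Its coefficients are non-negative and add up to $\lambda_kT$. As $\bx\in\Lambda$, we have $\lambda_i=\mu_i+tr_i$ with integers $\mu_i$ and a real $t$, so the coefficients $\lambda_kr_i-\lambda_ir_k=\mu_kr_i-\mu_ir_k$ are integers. The vectors $\bh_i$ with $i\ne k$ are linearly independent. Hence the support of this relation is a circuit of mass at most $\lambda_kT$, and the claim follows.

Now suppose that $j$ and $\eta_0,\ldots,\eta_d$ exist. The barycentric coordinates $\delta_{ij}-\eta_i$ of $\bv$ are all smaller than $1$, so $\bv\notin V(G)$ by the claim. Thus $-\bv\in V(G)$. Its barycentric coordinates are
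\[
\lambda_i=2r_i/T+\eta_i-\delta_{ij}.
\]
Since $\bv\ne\bh_j$, some coordinate of $\sum_i\eta_i\bh_i$ equals $\pm2$, and so $\sum_i|\eta_i|\ge2$. The positive $\eta_i$ therefore add up to at least $1$, and those with $i\neq j$ to at least $1/2$. Hence $\eta_i/r_i\ge1/(2T)$ for some $i\ne j$. An index $k$ maximising $\lambda_i/r_i$ also maximises $(\eta_i-\delta_{ij})/r_i$, so $k\ne j$ and $r_k/T\le2\eta_k$. This gives $\lambda_k\le5\eta_k<1$, contrary to the claim.
\end{proof}

We next account for the difference between the mass and the determinant bound. Put
\[
\bar\bh=\frac1{d+1}\sum_i\bh_i,\qquad \bb_i=\bh_i-\bar\bh,\qquad S=\frac1N\sum_i\bb_i\bb_i^{\top}.
\]
We regard $S$ as a positive definite operator on $U$, with eigenvalues $\sigma_1,\ldots,\sigma_d$ and orthonormal eigenvectors $\bu_1,\ldots,\bu_d$. Let also
\[
\Gamma=\{\bz\in\Z^N: 2\bz\in\Lambda\},\qquad \omega(\sigma)=\sigma-1-\ln\sigma .
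\]

\begin{proposition}\label{mass}
We have
\begin{multline*}
\Phi(N)-\ln T+\ln\bigl(2\sqrt{e(d+1)}\bigr)\\
=(N-d)\ln\frac{\sqrt N}2+\ln\det\Gamma+\frac{d+1}{2N}\|\bar\bh\|^2+\frac12\sum_{l=1}^d\omega(\sigma_l),
\end{multline*}
and for $N\ge4$ all four terms on the right are non-negative.
\end{proposition}

\begin{proof}
Consider the square matrix with rows $(1,\bh_i)$, where $\bh_i$ is written in some basis of $U$. For a basis of $\Lambda$ the cofactors of the first column form a relation among the $\bh_i$, and they are coprime because the $\bh_i$ generate $\Lambda$. So they equal $\pm(r_0,\ldots,r_d)$ and the determinant is $\pm T$. For an orthonormal basis, column operations turn the rows into $(1,\bb_i)$, and the Gram matrix of the columns then has the two diagonal blocks $d+1$ and $NS$ and zeros elsewhere. Hence
\[
T\det\Lambda=\sqrt{(d+1)N^d\det S}.
\]
The coordinates of a vector of $\Lambda$ are all even or all odd, so $2\Gamma$ has index $2$ in $\Lambda$ and $\det\Lambda=2^{d-1}\det\Gamma$. Further, $\tr S=(d+1)(1-\|\bar\bh\|^2/N)$, whence
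\[
\ln\det S=1-\frac{d+1}N\|\bar\bh\|^2-\sum_l\omega(\sigma_l).
\]
Since $\Phi(N)=N\ln(\sqrt N/2)$, the identity follows. Finally, $\omega\ge0$, and $(\det\Gamma)^2$ is a positive integer.
\end{proof}

\section{A new upper bound for $f$}

For $\bh\in\{\pm1\}^N$ and $I\subseteq[N]$ let $\bh^I$ be the vector that agrees with $\bh$ on $I$ and is zero elsewhere. Changing the signs of $\bh$ on $I$ gives $\bh-2\bh^I$. To use Proposition~\ref{exchange} we therefore look for $j$ and $I$ with $\bh_j^I\in\Gamma$.

The following lemma bounds a weighted count of such sets from below by a quadratic function of $\bh$. It may be viewed as an arithmetic counterpart of Forster's theorem \cite{For}, by which a Hadamard matrix of order $N$ has sign rank at least $\sqrt N$. The eigenvalue estimate in it is modelled on Banaszczyk's estimates for Gaussian measures on lattices \cite{Ban}.

In this section $p=1/(4\sqrt N)$, and $\xi,\xi'$ are random vectors in $\Z^N$ whose $2N$ coordinates are independent Poisson variables with mean $p/2$.

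\begin{lemma}\label{fourier}
Let $\rho$ be a probability measure on $(\R/2\pi\Z)^N$ such that $\psi(\bz)=\int e^{\ii\theta\cdot\bz}\,d\rho(\theta)$ is real and non-negative for all $\bz\in\Z^N$. Define $\kappa$ by $e^{-\kappa}=\E\,\psi(\xi-\xi')$. Then there is a positive semidefinite matrix $K$, with all eigenvalues at most $p$ and with $\tr K\le2p\kappa$, such that for every $\bh\in\{\pm1\}^N$
\[
\sum_{I\subseteq[N]}p^{|I|}\psi(\bh^I)\ge e^{pN-\kappa}\left(\frac9{10}-\frac12\,\bh^\top K\bh\right).
\]
\end{lemma}

\begin{proof}
We have $\E\,e^{\ii\theta\cdot(\xi-\xi')}=\exp\bigl(p\sum_a(\cos\theta_a-1)\bigr)$. Hence for $\bx\in\R^N$
\[
Z(\bx):=\int\exp\Bigl(p\sum_a\cos(\theta_a-x_a)\Bigr)d\rho(\theta)
=e^{pN}\,\E\bigl[\psi(\xi-\xi')e^{-\ii\bx\cdot(\xi-\xi')}\bigr].
\]
As $\psi\ge0$, we get $Z(\bx)\le Z({\bf 0})=e^{pN-\kappa}$. Let $\nu$ be the probability measure with density $\exp(p\sum_a\cos\theta_a)/Z({\bf 0})$ with respect to $\rho$. Put
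\[
{\bf s}=(\sin\theta_1,\ldots,\sin\theta_N),\qquad K=p^2\int{\bf s}\,{\bf s}^\top d\nu .
\]

The function $t\mapsto Z(t\bx)$ has a maximum at $t=0$, so its second derivative there is not positive. This says that
\[
\bx^\top K\bx\le p\int\sum_ax_a^2\cos\theta_a\,d\nu\le p\|\bx\|^2 .
\]
Next, $\sin^2\theta_a\le2(1-\cos\theta_a)$, and Jensen's inequality gives
\[
\tr K\le2p\int p\sum_a(1-\cos\theta_a)\,d\nu\le2p\ln\int e^{p\sum_a(1-\cos\theta_a)}d\nu=2p\kappa .
\]

Finally, the sum in the statement equals $\int\prod_a(1+pe^{\ii h_a\theta_a})\,d\rho$. Since $h_a=\pm1$ and $|\ln(1+w)-w|\le|w|^2$ for complex $w$ with $|w|\le1/2$,
\[
\prod_a(1+pe^{\ii h_a\theta_a})=\exp\Bigl(p\sum_a\cos\theta_a\Bigr)\,e^{\ii p\,\bh\cdot{\bf s}}\,e^{\zeta},\qquad|\zeta|\le Np^2=\frac1{16}.
\]
Here $|e^\zeta-1|\le\frac1{10}$, so the real part of $e^{\ii p\,\bh\cdot{\bf s}}e^\zeta$ is at least $\frac9{10}-\frac12p^2(\bh\cdot{\bf s})^2$. It remains to integrate.
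\end{proof}

\begin{theorem}\label{upper}
There is $c>0$ such that, for all large $n$, every non-weighted game with $n$ players has a certificate of non-weightedness of length at most $n^{n/2}2^{-n}e^{-c\sqrt n}$.
\end{theorem}

\begin{proof}
Take a circuit of least mass and keep the notation of Section~\ref{circuits}. Put
\[
s=\varepsilon\sqrt N,\qquad \ell=pN=\sqrt N/4,
\]
where $\varepsilon>0$ is a sufficiently small absolute constant and $N$ is large in terms of $\varepsilon$. The implied constants below do not depend on $\varepsilon$. By Proposition~\ref{exists}, and since $\Phi(N)=\Phi(n)+O(\log n)$, it is enough to prove that $\ln T<\Phi(N)-s$.

Suppose not. Then each of the four terms in Proposition~\ref{mass} is at most $2s$. In particular $d\ge N/2$, and
\begin{equation}\label{small1}
(N-d)\ln N+\ln\det\Gamma+\|\bar\bh\|^2=O(s).
\end{equation}
Let $J=\{l:\sigma_l<1/2\}$. The functions $(1-\sigma)^2/(1+\sigma)$ and $\max(\sigma-2,0)$ are $O(\omega(\sigma))$ for all $\sigma>0$, and so is $1+\ln(1/\sigma)$ for $\sigma<1/2$. Therefore
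\begin{equation}\label{small2}
\sum_l\frac{(1-\sigma_l)^2}{1+\sigma_l}+\sum_l\max(\sigma_l-2,0)+\sum_{l\in J}\Bigl(1+\ln\frac1{\sigma_l}\Bigr)=O(s).
\end{equation}
Define
\[
Q(\bz)=\sum_{l\in J}\frac{(\bu_l\cdot\bz)^2}{\sigma_l},\qquad
\psi(\bz)=\begin{cases}e^{-Q(\bz)}&\text{if }\bz\in\Gamma,\\0&\text{if }\bz\in\Z^N\setminus\Gamma.\end{cases}
\]
The indicator of $\Gamma$ is the Fourier transform of the Haar probability measure on the annihilator of $\Gamma$ in the torus, and $e^{-Q}$ is the Fourier transform of a possibly degenerate Gaussian measure. Thus Lemma~\ref{fourier} applies to $\psi$, with $\rho$ the convolution of these two measures. Let $\kappa$ and $K$ be as in that lemma.

\medskip\noindent\emph{Step 1: $\kappa=O(s)$.}
Call $\by\in\Z^N$ regular if
\[
\|\by\|\le\sqrt N/2\qquad\text{and}\qquad\sum_{l\in J}\bigl(\bu_l\cdot(\by-\E\xi)\bigr)^2\le|J|.
\]
We have $\E\|\xi\|\le\E\sum_a\xi_a=\sqrt N/8$, and each $\bu_l\cdot\xi$ has variance $p/2$. By Markov's inequality $\xi$ is regular with probability at least $1/2$. Divide the regular vectors into cells according to their coset modulo $\Gamma$ and the integers
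\begin{equation}\label{boxes}
\bigl\lfloor\bu_l\cdot(\by-\E\xi)/\sqrt{\sigma_l}\bigr\rfloor,\qquad l\in J.
\end{equation}
We show that there are $e^{O(s)}$ cells.

The tuples (\ref{boxes}) that occur correspond to disjoint boxes in $\R^J$ with sides $\sqrt{\sigma_l}<1$. These boxes lie in the ball of radius $2\sqrt{|J|}$, whose volume is $e^{O(|J|)}$. By (\ref{small2}) their number is at most $e^{O(|J|)}\prod_{l\in J}\sigma_l^{-1/2}=e^{O(s)}$.

To count the cosets, put $k=N-d$ and $\Gamma_0=\Z^N\cap U$. The orthogonal projection of $\Z^N$ to $U^\perp$ is a lattice of rank $k$ and determinant $1/\det\Gamma_0$. It contains $k$ independent vectors of norm at most $1$, so its Voronoi cell lies in the ball of radius $k/2$. Comparing volumes, we see that it has at most $(\sqrt N+k)^k\det\Gamma_0\le N^k\det\Gamma_0$ points of norm at most $\sqrt N/2$. Over each point lie $\det\Gamma/\det\Gamma_0$ cosets of $\Gamma$. By (\ref{small1}) the regular vectors therefore meet at most $N^k\det\Gamma=e^{O(s)}$ cosets.

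By the Cauchy--Schwarz inequality, $\xi$ and $\xi'$ are regular and lie in the same cell with probability at least $e^{-O(s)}$. In that event $\psi(\xi-\xi')\ge e^{-|J|}$. Hence $\kappa=O(s)$.

\medskip\noindent\emph{Step 2: the choice of $j$.}
Using $\sigma_l\le2+\max(\sigma_l-2,0)$ and both bounds on $K$, we get
\begin{align*}
\frac1{d+1}\sum_i\bh_i^\top K\bh_i&=\bar\bh^\top K\bar\bh+\frac N{d+1}\sum_l\sigma_l\,\bu_l^\top K\bu_l\\
&\le p\|\bar\bh\|^2+4\tr K+2p\sum_l\max(\sigma_l-2,0)=O(ps)=O(\varepsilon).
\end{align*}
Since $\sum_i(\bu_l\cdot\bb_i)^2=N\sigma_l$, it follows from (\ref{small2}) that the numbers
\[
D_i=\sum_l\frac{(1-\sigma_l)^2}{\sigma_l(1+\sigma_l)}(\bu_l\cdot\bb_i)^2
\]
have average $O(s)$. By Markov's inequality we can fix an index $j$ for which both $\bh_j^\top K\bh_j=O(\varepsilon)$ and $D_j=O(s)$.

\medskip\noindent\emph{Step 3: the choice of $I$.}
For small $\varepsilon$, Lemma~\ref{fourier} and Steps 1 and 2 give
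\[
\sum_Ip^{|I|}\psi(\bh_j^I)\ge\tfrac12e^{\ell-\kappa}\ge e^{0.9\ell}.
\]
Recall that $\psi\le1$. The sets with $|I|<\ell/2$ contribute at most $2^{\ell/2}(1+p/2)^N\le e^{0.85\ell}$ to this sum. Those with $|I|>2\ell$ contribute at most $2^{-2\ell}(1+2p)^N\le e^{0.62\ell}$. Those with $\psi(\bh_j^I)<e^{-\ell}$ contribute at most $e^{-\ell}(1+p)^N\le1$. So some set $I$ is of none of these three kinds. For $\bz=\bh_j^I$ we then have
\[
\bz\in\Gamma,\qquad \ell/2\le\bh_j\cdot\bz=\|\bz\|^2\le2\ell,\qquad \bz^\top S^{-1}\bz\le2\|\bz\|^2+Q(\bz)\le5\ell .
\]

\medskip\noindent\emph{Step 4: the exchange.}
Put $\eta_i=\frac2N\bb_i^\top S^{-1}\bz$. By the definitions of $\bb_i$ and $S$,
\[
\sum_i\eta_i=0,\qquad\sum_i\eta_i\bh_i=2\bz,\qquad\sum_i\eta_i^2=\frac4N\bz^\top S^{-1}\bz\le20p .
\]
Thus $\max_i|\eta_i|<1/5$ for large $N$, and the vector $\bh_j-\sum_i\eta_i\bh_i=\bh_j-2\bz$ lies in $\Lambda\cap\{\pm1\}^N$. Moreover,
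\[
\frac N2\,\eta_j=\bh_j\cdot\bz-\bar\bh\cdot\bz+\sum_l\frac{1-\sigma_l}{\sigma_l}(\bu_l\cdot\bb_j)(\bu_l\cdot\bz).
\]
By the Cauchy--Schwarz inequality $|\bar\bh\cdot\bz|=O(\sqrt{s\ell})$, and the last sum has absolute value at most
\[
\sqrt{D_j}\,\sqrt{\|\bz\|^2+\bz^\top S^{-1}\bz}=O(\sqrt{s\ell}).
\]
As $s=4\varepsilon\ell$, we obtain $\frac N2\eta_j\ge(\frac12-O(\sqrt\varepsilon))\ell>0$. This contradicts Proposition~\ref{exchange}.
\end{proof}

Combining Theorem~\ref{upper} with Han's lower bound in (\ref{Hanbounds}), we obtain

\begin{corollary}\label{second}
There are $c,C>0$ such that for all large $n$
\[
c\sqrt n\le\Phi(n)-\ln f(n)\le\sqrt n\,e^{C\sqrt{\ln n}} .
\]
\end{corollary}

\section{Binary matrices with large inverses}

Let $\beta_n$ be the largest absolute value of an entry in the inverse of a non-singular binary matrix of order $n$. By Cramer's rule $\beta_n\le\alpha_{n-1}$. In this section we show that this bound is nearly attained. We will use the inequalities $\alpha_n\le\alpha_{n+1}\le(n+1)\alpha_n$, the second of which follows by expansion along a row.

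For a non-singular integer matrix $B$ of order $m$, let $\gamma(B)$ be its largest corank modulo a prime. By the Smith normal form, the quotient of $\Z^m$ by the row lattice of $B$ is a direct sum of $\gamma(B)$ cyclic groups. We first make $\gamma$ bounded at a small cost in the determinant, and then convert the determinant into an entry of an inverse.

Two simple facts will be used twice. First, the determinant of a non-singular binary matrix of order $m$ has at most $m^2$ prime divisors. The second is Odlyzko's observation \cite{Od}. Let a random vector in $\F_p^m$ have independent coordinates, each of which takes any given value with probability at most $\pi$. Then it lies in a given subspace of codimension at least $r$ with probability at most $\pi^r$, because on that subspace some $r$ coordinates are determined by the others.

We also need a routine way to remove large entries. Its proof is given in the Appendix.

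\begin{lemma}\label{binary}
Let $k,t\ge1$ be integers. Let $M$ be a non-singular integer matrix whose entries have absolute value less than $2^t$ and are equal to $0$ or $1$ outside some $k$ rows and $k$ columns. Then there is a binary matrix $M'$, whose order exceeds that of $M$ by $O(kt)$, such that $|\det M'|=|\det M|$, $\gamma(M')=\gamma(M)$, and $M^{-1}$ is a submatrix of $(M')^{-1}$.
\end{lemma}

Random sign changes in a Hadamard matrix were used by Kuhlmann, Oertel and Wengiel \cite{KOW} to control a determinant and a greatest common divisor at the same time. We make similar changes one row at a time, and we handle all primes at once by the ``watch list'' device of Nguyen and Wood \cite{NW}.

\begin{lemma}\label{perturb}
For all large $m$ there is a binary matrix $B$ of order $m$ with $|\det B|\ge\alpha_{m-1}e^{-O(\log^2m)}$ and $\gamma(B)=O(\log m)$.
\end{lemma}

\begin{proof}
Start with the matrix $\left(\begin{smallmatrix}1&{\bf 1}\\{\bf 0}&A\end{smallmatrix}\right)$, where $A$ is a binary matrix of order $m-1$ with determinant $\alpha_{m-1}$. Put $k=\lceil20\ln m\rceil$. For $i=2,\ldots,m-k+1$ in turn we change the $i$th row so that the matrix stays non-singular and its first $i$ rows have rank at least $i-1$ modulo every prime.

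Let $\ba$ be the $i$th row. Put $r=m-i+1\ge k$ and $h=\lfloor r/(5\ln m)\rfloor\ge4$. Call a prime critical if the first $i-1$ rows are dependent modulo it. It is enough to place the new row outside their span modulo every critical prime. These primes divide the current determinant, so there are at most $m^2$ of them.

Colour the $m$ positions independently and uniformly with $h$ colours. Let $\ba_l$ be obtained from $\ba$ by interchanging $0$ and $1$ in the positions of colour $l$. Modulo a given prime, $\ba_l$ lies in the span of the first $i-1$ rows with probability at most $(1-1/h)^r\le m^{-5}$. Since $hm^2m^{-5}<1$, there is a colouring for which all of $\ba_1,\ldots,\ba_h$ avoid this span modulo all critical primes.

Now $\ba_1+\ldots+\ba_h=(h-2)\ba+{\bf 1}$, and ${\bf 1}$ is the first row. Hence the $h$ determinants obtained by putting $\ba_l$ in place of $\ba$ add up to $h-2$ times the current one. For the best $l$ the absolute value of the determinant is multiplied by at least $1-2/h\ge e^{-4/h}\ge e^{-40(\ln m)/r}$. We take this $\ba_l$ as the new row.

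The product of these factors over all $r$ is at least $e^{-O(\log^2m)}$. The final matrix has rank at least $m-k$ modulo every prime.
\end{proof}

\begin{lemma}\label{reduce}
There is an absolute constant $r_0\ge20$ with the following property. Let $B$ be a non-singular binary matrix of order $m$, and let $r\ge r_0$ be an integer with $\gamma(B)\le8r$. Then there is a binary matrix $B'$ of order $m+O(r+(\log m)/r)$ with $|\det B'|\ge2^{-4r}|\det B|$ and $\gamma(B')\le6r$.
\end{lemma}

\begin{proof}
Put $t=1+\lceil2(\log_2m)/r^2\rceil$ and $R=2^t$. Form
\[
M=\begin{pmatrix}B&X\\Y&Z\end{pmatrix}
\]
by adding $4r$ rows and $4r$ columns with independent entries, uniform on $\{0,\ldots,R-1\}$. Suppose that a leading principal minor of order at least $m$ equals $\Delta\ne0$. The next one has the form $\Delta z+\Delta'$, where $z$ is the next diagonal entry and $\Delta'$ does not depend on $z$. At most one value of $z$ makes it smaller than $|\Delta|/2$ in absolute value. Hence $|\det M|\ge2^{-4r}|\det B|$ with probability at least $2^{-4r}$.

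If a prime $p$ does not divide $\det B$, then $M$ has corank at most $4r$ modulo $p$. Let $p$ divide $\det B$. We work modulo $p$ and denote the corank of $B$ by $k\le8r$. A new entry takes any given value with probability at most $\pi_p=\lceil R/p\rceil/R$. Let $x$ be the rank of the columns of $X$ modulo the column space of $B$, and $y$ the rank of the rows of $Y$ modulo the row space of $B$. Bringing $B$ to diagonal form shows that $\rank M\ge\rank B+x+y$.

If $x<\min(k,4r)-r$, then some $r$ columns of $X$ each lie in the span of the preceding columns of $(B\ X)$, and each of these spans has codimension at least $r$. This has probability at most $2^{4r}\pi_p^{r^2}$. The same bound holds for $y$. Outside these two events the corank of $M$ is at most
\[
k+4r-2\bigl(\min(k,4r)-r\bigr)=|k-4r|+2r\le6r .
\]

The prime divisors $p>R$ of $\det B$ contribute at most $m^2R^{-r^2}\le2^{-r^2}$ to $\sum_p\pi_p^{r^2}$. For $p\le R$ we have $\pi_p\le\min(1/2,2/p)$, so these primes contribute at most $2^{2-r^2}\sum_p4/p^2$. Hence the probability that $M$ has corank greater than $6r$ modulo some prime is $O(2^{4r-r^2})$. This is less than $2^{-4r}$ if $r_0$ is large. So some $M$ satisfies both required inequalities, and Lemma~\ref{binary} makes it binary at the cost of $O(rt)$ further rows and columns.
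\end{proof}

\begin{lemma}\label{chain}
Let $B$ be a non-singular binary matrix of order $m\ge2$ with $\gamma(B)\le k$, where $k\ge1$. Then there is a binary matrix of order $m+O(k\log m)$ and determinant $\pm1$ whose inverse has an entry equal to $|\det B|$.
\end{lemma}

\begin{proof}
Write the quotient of $\Z^m$ by the row lattice of $B$ as a direct sum of cyclic groups of orders $d_1,\ldots,d_k$, so that $d_1\cdots d_k=|\det B|$. Represent a generator of the $j$th group by an integer row $\ba_jB$ with $\ba_j\in[0,1)^m$. Append these $k$ rows to $B$. The resulting $(m+k)\times m$ matrix $A$ has entries in $[0,m]$, and its rows generate $\Z^m$. The lattice of integer rows $\bx$ with $\bx A={\bf 0}$ has the basis
\[
\bx_j=d_j(-\ba_j,\be_j),\qquad j=1,\ldots,k .
\]

This lattice is a direct summand of $\Z^{m+k}$, so there are integer columns $\by_1,\ldots,\by_k$ with $\bx_i\cdot\by_j=\delta_{ij}$. The vector $\by_j-\be_{m+j}/d_j$ is orthogonal to every $\bx_i$ and hence is a real combination of the columns of $A$. Subtracting integer multiples of these columns from $\by_j$, we may assume that the coefficients of this combination lie in $[0,1)$. The entries of $\by_j$ then have absolute value at most $m^2+1$.

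Let $M$ be the square matrix obtained by appending to $A$ the columns
\[
\by_1,\quad\by_2-\be_{m+1},\quad\ldots,\quad\by_k-\be_{m+k-1}.
\]
For $\bx=\sum_jt_j\bx_j$ we have
\[
\bx M=({\bf 0},\,t_1,\,t_2-d_1t_1,\,\ldots,\,t_k-d_{k-1}t_{k-1}).
\]
So the row lattice of $M$ contains $\{{\bf 0}\}\times\Z^k$. It also projects onto $\Z^m$, and hence $\det M=\pm1$. Taking $t_j=d_1\cdots d_{j-1}$ gives $\bx M=\be_{m+1}$. This $\bx$ is a row of $M^{-1}$, and its last entry is $t_kd_k=|\det B|$. It remains to apply Lemma~\ref{binary} with $t=O(\log m)$.
\end{proof}

\begin{theorem}\label{inverse}
We have $\beta_n\ge\alpha_ne^{-O(\log^2n)}$, and this bound is achieved by matrices of determinant $\pm1$.
\end{theorem}

\begin{proof}
Take the matrix of Lemma~\ref{perturb} and an integer $r_1=O(\log m)$ with $\gamma\le8r_1$. Put $r_{i+1}=\lceil3r_i/4\rceil$, and apply Lemma~\ref{reduce} with $r=r_1,r_2,\ldots$ for as long as $r_i\ge r_0$. In this range $r_{i+1}\le0.8\,r_i$, so $\sum r_i=O(\log m)$ and $\sum1/r_i=O(1)$. For large $m$ the orders therefore stay below $2m$ and grow by $O(\log m)$ in total, while the determinant loses a factor of at most $e^{O(\log m)}$. At the end $\gamma\le8r_0$.

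Lemma~\ref{chain} now gives a binary matrix of determinant $\pm1$ and order at most $m+C\ln m$, with $C$ absolute, whose inverse has an entry at least $\alpha_{m-1}e^{-O(\log^2m)}$. Take $m=n-\lceil C\ln n\rceil$ and add an identity block to reach order $n$. Since $\alpha_n\le n^{n-m+1}\alpha_{m-1}$, the theorem follows.
\end{proof}

\section{A new lower bound for $g$}

Large inverses were turned into large weights by Alon and V\~u \cite{AV}, and into long certificates in the work of He mentioned in the Introduction. We use the following short reduction of this kind.

\begin{proposition}\label{potent}
$g(n+5)>\beta_n$.
\end{proposition}

\begin{proof}
Let $A$ be a binary matrix of order $n$ such that a column $\bw$ of $A^{-1}$ has an entry $\pm\beta_n$. The zero vector and the rows of $A$ are $n+1$ affinely independent points of $\{0,1\}^n$ at which $\bw\cdot\bx\in\{0,1\}$. Replace $x_a$ by $1-x_a$ and $w_a$ by $-w_a$ whenever $w_a<0$. We obtain non-negative weights with $w([n])\ge\beta_n$, a number $q\ge0$, and coalitions $C_0,\ldots,C_n$ with affinely independent characteristic vectors such that $q\le w(C_i)\le q+1$.

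Add a set $F$ of five new players of weight zero, carrying the game $G_5$ of Example~\ref{five}. For $X\subseteq[n]$ and $Z\subseteq F$ declare $X\cup Z$ winning if $w(X)>q+1$, or if $w(X)\ge q$ and $Z$ wins in $G_5$. This defines a simple game $G$.

Suppose that non-negative weights $u$ and a quota $q'$ satisfy the inequalities of rough weightedness for $G$. The coalition $C_i\cup Z$ wins exactly when $Z$ wins in $G_5$. So the restriction of $u$ to $F$ and the quota $q'-u(C_i)$ satisfy these inequalities for $G_5$. By Example~\ref{five}, $u$ vanishes on $F$ and $u(C_i)=q'$ for all $i$. Affine independence then gives $u=0$ and $q'=0$. Thus $G$ is not roughly weighted.

Every winning coalition of $G$ has $w$-weight at least $q$, and every losing one has $w$-weight at most $q+1$. The two sides of a certificate have equal total weight. A potent certificate of length $j+1$ therefore gives $jq+w([n])\le j(q+1)$, so $j\ge\beta_n$.
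\end{proof}

\begin{theorem}\label{lower}
There is a constant $C$ such that for all large $n$
\[
\alpha_n\,e^{-C\ln^2n}\le g(n)\le2(n+1)\alpha_n .
\]
\end{theorem}

\begin{proof}
The upper bound follows from the bound (\ref{KMbounds}) of Kawana and Matsui. The lower bound follows from Proposition~\ref{potent}, Theorem~\ref{inverse} and $\alpha_n\le n^5\alpha_{n-5}$.
\end{proof}

\section{Further consequences}

Theorem~\ref{lower} does not depend on the existence of Hadamard matrices. They are needed only to compare $\alpha_n$ with $e^{\Phi(n)}$. Let $h=n-\delta(n)$ be the largest order of a Hadamard matrix not exceeding $n$. Then $\alpha_n\ge\alpha_{h-1}=2e^{\Phi(h)}$, and Theorem~\ref{lower} gives
\begin{equation}\label{gPhi}
\ln g(n)=\Phi(n)+O\bigl(\delta(n)\log n+\log^2n\bigr).
\end{equation}
It is known that $\delta(n)=O(n^{1/6})$; see \cite[Section 2]{BOS}. According to \cite[Section 3.1]{Han}, a recent result of Kolpakov gives $\delta(n)=O(\log n)$, which makes the error term in (\ref{gPhi}) $O(\log^2n)$. The older estimate is enough to separate $f$ from $g$.

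\begin{corollary}
There is $c>0$ such that $f(n)\le e^{-c\sqrt n}g(n)$ and $f(n)\le e^{-c\sqrt n}\alpha_n$ for all large $n$.
\end{corollary}

\begin{proof}
Both $\ln g(n)$ and $\ln\alpha_n$ equal $\Phi(n)+O(n^{1/6}\log n)$. Now apply Theorem~\ref{upper}.
\end{proof}

Muroga \cite{Mu} showed that every weighted game with $n$ players has a representation by integer weights not exceeding $\alpha_n$ (see also \cite{KM}). With Theorem~\ref{inverse}, the argument of \cite{AV} shows that his bound is nearly attained for every $n$.

\begin{corollary}
There is a weighted game with $n$ players such that every representation of it by integer weights and an integer quota has a weight of at least $\alpha_ne^{-O(\log^2n)}$.
\end{corollary}

\begin{proof}
Let $\bx_1,\ldots,\bx_n$ be the rows of a binary matrix such that the $a$th row $(\lambda_1,\ldots,\lambda_n)$ of its inverse has an entry $\pm\beta_n$. Put $\bx_0={\bf 0}$ and $\lambda_0=-\sum_{i\ge1}\lambda_i$. Choose an affine function that is positive at the $\bx_i$ with $\lambda_i>0$ and negative at the other $\bx_i$. It defines a non-constant threshold function on $\{0,1\}^n$. If this function is represented by $\bw\cdot\bx\ge q$ with integral $\bw$ and $q$, then
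\[
w_a=\sum_i\lambda_i(\bw\cdot\bx_i-q)\ge\sum_{\lambda_i<0}|\lambda_i|\ge\beta_n .
\]
Complementing suitable variables turns the function into a weighted game and changes the weights only in sign.
\end{proof}

\section{Conclusion and further research}

The functions $f$ and $g$ share the approximation $n^{n/2}2^{-n}$ but differ in the next term. The function $f$ lies below the maximal determinant by a factor $\exp(n^{1/2+o(1)})$, whereas $g$ is within a factor $e^{O(\log^2n)}$ of it.

Two gaps remain. The bounds on $\Phi(n)-\ln f(n)$ in Corollary~\ref{second} differ by a factor $e^{O(\sqrt{\log n})}$, and we do not know which of them is closer to the truth. We also do not know whether $g(n)$ is within a polynomial factor of $\alpha_n$.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{binary}]
Regard the rows of $M$ as linear forms in variables $\bx$. By a step we mean introducing a new variable $y$ together with a new form $y+\varphi$, where $\varphi$ is a sum of distinct earlier variables. Modulo integer combinations of the new forms, $y$ equals $-\varphi$. Two steps make a copy of a variable. Hence a bounded number of steps produces a variable equal to a given sum of distinct variables, to the negative of a variable, or to twice a variable.

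Each of the $k$ exceptional rows can be written as $\sum_{i<t}2^i(\varphi_i-\varphi_i')$, where the forms $\varphi_i,\varphi_i'$ have coefficients $0$ and $1$. By Horner's rule, $O(t)$ steps produce a variable congruent to it modulo the new forms. Replace the row by this variable, and let $M_1$ be the square matrix of all the resulting forms.

The new forms have a unitriangular matrix in the new variables, and the old rows were changed only by integer combinations of the new ones. So $M_1$ is obtained from the direct sum of $M$ and an identity matrix by unimodular row and column operations. These preserve $|\det|$ and $\gamma$. Moreover, $M_1(\bx,\by)=(\bb,{\bf 0})$ implies $M\bx=\bb$, so $M^{-1}$ is a submatrix of $M_1^{-1}$.

The entries of $M_1$ have absolute value less than $2^t$, and outside the $k$ exceptional columns they are $0$ or $1$. Applying the same procedure to the transpose of $M_1$, and transposing back, gives $M'$.
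\end{proof}

\end{document}
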